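\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\predd}{\tilde d}
\newcommand{\local}{\textsf{Local-Greedy}\xspace}
\newcommand{\capped}{\textsf{Capped-Greedy}\xspace}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\algblockdefx[When]{When}{EndWhen}[1]{\textbf{when} #1:}{\textbf{end when}}

\title{A Short Proof of the Optimal Bound for Nonclairvoyant\\
Joint Replenishment with Predicted Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the nonclairvoyant Joint Replenishment Problem with Deadlines (JRP-D), an
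online algorithm learns the deadline of a request only when it expires. Dinitz,
Fineman and Umboh proved that if requests come with predicted deadlines, then a
competitive ratio of $O(\min(\eta^{1/3}\log^{2/3}n,\sqrt{\eta},\sqrt{n}))$ is
achievable, where $n$ is the number of items and $\eta$ is the number of
instantaneous item inversions. Their proof analyzes three algorithms and then
combines them.

We give a short, self-contained proof that uses one greedy algorithm, one
charging lemma and one counting lemma. It yields the stronger bound
$O(\min(\eta^{1/3},\sqrt n))$, for arbitrary item costs. We also observe that no
deterministic algorithm improves on this bound by more than a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Requests that can wait are often cheaper to serve together. The Joint
Replenishment Problem with Deadlines (JRP-D) is a basic model of this situation.
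Requests for $n$ items arrive over time, and each must be served between its
arrival and its deadline. A service pays a fixed \defn{joint ordering cost}, plus
an \defn{item ordering cost} for each distinct item that it includes. An online
algorithm is forced to act whenever a pending request expires, and its real
decision is which other items to include.

\paragraph{Nonclairvoyance vs Clairvoyance.}
If deadlines are announced on arrival (the \defn{clairvoyant} setting), the best
deterministic competitive ratio is $2$~\cite{BKLMS08,BBCJNS14}. If a deadline is
revealed only when it is reached (the \defn{nonclairvoyant} setting), the best
ratio is $\Theta(\sqrt n)$~\cite{AGGP21,LUX23}.

\paragraph{Predictions and Error Metric.}
Working in the framework of algorithms with predictions~\cite{LV21}, Dinitz,
Fineman and Umboh~\cite{DFU26} supply each request with a predicted deadline. They
measure error by the number $\eta$ of \defn{instantaneous item inversions}. This
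is the largest number of pairs of items that, at a single moment, carry requests
whose predicted and true deadlines are in opposite orders. Their main theorem
gives a deterministic algorithm with competitive ratio
\begin{equation}\label{eq:dfu}
  O\bigl(\min(\eta^{1/3}\log^{2/3}n,\ \sqrt{\eta},\ \sqrt n)\bigr)
\end{equation}
\cite[Theorems~1.1 and~1.2]{DFU26}. Their proof, the only one we know of, starts
from an algorithm called \local and shows that it is $O(\sqrt\eta)$-competitive.
A second analysis improves this to $O(\eta^{1/3})$ when all items cost the same,
and bucketing the items by cost gives the first term of~\eqref{eq:dfu}. A separate
nonclairvoyant algorithm gives the last term. Finally, a combination theorem
merges the three algorithms.

\subsection{Our Results}

We show that two small changes to \local make it achieve all of these bounds by
itself, without the logarithm. We call the resulting algorithm \capped.

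\begin{restatable}{theorem}{maintheorem}\label{thm:main}
\capped is a deterministic algorithm for nonclairvoyant JRP-D with predictions
whose competitive ratio is at most $32(\rho+2)$, where
$\rho=\min\bigl((2\eta)^{1/3},\sqrt{2n}\bigr)$.
\end{restatable}

Since $\eta\ge1$ by convention, $\eta^{1/3}$ is at most a constant times each of
the first two terms of~\eqref{eq:dfu}. So Theorem~\ref{thm:main} implies the main
theorem of~\cite{DFU26} in full. The algorithm does not need to know $\eta$ or
$n$, and it never uses the true deadline of a request that it served early.

\subsubsection{Techniques and Approach}

Scale the joint ordering cost to $1$ and refer to item ordering costs as weights.
\local divides time into phases. Whenever a request expires, it adds about one
unit of weight to the service, chosen in predicted order among the requests that
were pending when the phase began. Its weakness is that a single heavy item with
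a wrong prediction can use up this whole budget while creating few
inversions~\cite[Theorem~3.11]{DFU26}. We make two changes.
\begin{enumerate}
\item The $j$-th service of a phase spends its budget only on items of weight at
most $2/j$.
\item A phase also ends once the requests that triggered its services have total
weight at least $1$.
\end{enumerate}
Suppose that a phase has about $4m$ services. By the first change, the services in
its second quarter spend their budgets on items of weight below $2/m$. By the
second change, at least $m$ triggers in its second half are light enough to have
been candidates in all those services. Since they were passed over, each of those
services used its full budget, and together they included at least $m^2/2$ items.
This already gives $m=O(\sqrt n)$. Moreover, each of these items either was really
needed during the phase, in which case the optimum pays for it, or is inverted
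with all $m$ late triggers. This gives $m=O(\eta^{1/3})$, apart from a term that
the optimum pays for.

Several ingredients are not ours. The phases and the greedy scan come from \local,
which its authors trace to the marking algorithm for paging~\cite{FKLMSY91}. The
first part of Lemma~\ref{lem:charge} is the argument of~\cite[Lemma~3.7]{DFU26}.
Counting inversions between requests served too early and later triggers is the
idea behind~\cite[Theorem~3.12]{DFU26}. Treating light and heavy items differently
goes back to Le, Umboh and Xie~\cite{LUX23}, who use a fixed threshold. What is
new is the pair of changes above and the single count that they allow. All
arguments are given in full, and no result from these papers is used in our proofs.

\subsubsection{Lower bound}

The dependence on both parameters in Theorem~\ref{thm:main} is optimal.

\begin{restatable}{theorem}{lbtheorem}\label{thm:lb}
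Let $n,H\ge1$ be integers. On instances with $n$ items and $\eta\le H$, every
deterministic algorithm has competitive ratio at least
$\frac13\lfloor\min(H^{1/3},\sqrt n)\rfloor$.
\end{restatable}

The $\Omega(\eta^{1/3})$ bound of~\cite[Theorem~1.4]{DFU26} is incomparable with
this one. It applies only to algorithms with restricted memory, but it holds even
when $\eta$ counts inverted pairs of items over the entire input.

\subsection{Paper Outline}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} contains the
algorithm and the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:lb},
which is independent of it, proves Theorem~\ref{thm:lb}.

\section{Preliminaries and Notation}\label{sec:prelim}

There are $n$ items. We scale the joint ordering cost to $1$, and item $i$ has an
item ordering cost, or \defn{weight}, $w_i\in[0,1]$. For a set $S$ of items, let
$w(S)=\sum_{i\in S}w_i$. The input is a finite sequence of requests. Request $q$
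has an item $v_q$, an arrival time $a_q$ and a deadline $d_q$. Its \defn{interval}
is $[a_q,d_q]$ and its weight is $w(q)=w_{v_q}$. A request is \defn{pending} if it
has arrived and has not been served. A \defn{service} at time $t$
\defn{transmits} a set $S$ of items at cost $1+w(S)$, and serves all pending
requests on those items, including any that arrive at time $t$. Every request must
be served during its interval.

We write $\ALG$ for the cost of the online algorithm. We fix an optimal solution
and write its cost as $\OPT=\OPT_0+\sum_i\OPT_i$, where $\OPT_0$ is its number of
services and $\OPT_i$ is $w_i$ times the number of times it transmits item $i$.

\subsection*{Deadline Predictions}
When $q$ arrives, the algorithm sees $v_q$ and a predicted deadline $\predd_q$. It
learns $d_q$ only at time $d_q$, and only if $q$ is still pending. As
in~\cite{DFU26}, deadlines are taken to be distinct. The same goes for predicted
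deadlines: ties are broken by a fixed rule before inversions are
counted.\footnote{Some such convention is needed for~\eqref{eq:dfu} as well, since
identical predictions carry no information and yet create no strict inversion.}

\begin{definition}[Instantaneous item inversions]
Two distinct items are \defn{inverted at time $t$} if one has a request $q$ and
the other has a request $q'$ such that both intervals contain $t$, $d_q<d_{q'}$,
and $\predd_q>\predd_{q'}$. We let $\eta$ be the maximum over $t$ of the number of
unordered pairs of items inverted at time $t$, or $1$ if this maximum is $0$.
\end{definition}

\section{Main Upper Bound: the \capped Algorithm}\label{sec:upper}

\paragraph{Algorithm description.}
Algorithm~\ref{alg:capped} makes a service exactly when a pending request reaches
its deadline, and we call that request the \defn{trigger} of the service. It
transmits the item of the trigger, which ensures feasibility, together with a
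\defn{batch} $B$ of items. It stores the start time $s$ of the current phase, the
number $j$ of services in the phase so far, and the total weight $W$ of their
triggers.

\begin{algorithm}[ht]
\caption{\capped}\label{alg:capped}
\begin{algorithmic}[1]
\State $s\gets-\infty$, \ $j\gets0$, \ $W\gets0$
\When{a pending request $q$ reaches its deadline}
  \If{$a_q>s$ or $W\ge1$}\label{line:test}
    \State begin a new phase: $s\gets d_q$, \ $j\gets0$, \ $W\gets0$
  \EndIf
  \State $j\gets j+1$, \ $W\gets W+w(q)$, \ $B\gets\emptyset$
  \For{each pending $q'$ with $a_{q'}\le s$ and $w(q')\le 2/j$, by increasing
       $\predd_{q'}$}\label{line:scan}
    \State \textbf{if} $w(B)<1$ \textbf{then} add $v_{q'}$ to $B$
  \EndFor
  \State transmit $B\cup\{v_q\}$
\EndWhen
\end{algorithmic}
\end{algorithm}

\paragraph{Overview of analysis.}
Every batch has weight less than $2$, so every service costs at most $4$, and it
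suffices to count services. We associate with each phase a set of \emph{due}
items. Lemma~\ref{lem:charge} shows that the optimum pays for the phases and for
their due items. Lemma~\ref{lem:count} bounds the number of services in a phase in
terms of $\rho$ and the weight of its due items.

\subsection{Useful Properties}

Let the phases start at times $s_1<\dots<s_P$, and put $s_0=-\infty$ and
$s_{P+1}=\infty$. The services of phase $p$ are those made during $[s_p,s_{p+1})$.

\begin{definition}[Old requests and due items]
A request is \defn{old} in phase $p$ if it is pending when the first service of
the phase is about to be made. An item is \defn{due} in phase $p$ if it has an old
request with deadline before $s_{p+1}$. Let $D_p$ be the set of these items.
\end{definition}

\begin{prop}\label{prop:basic}
In any phase:
\begin{enumerate}
\item[(a)] the triggers are old, and their items are distinct and due;
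\item[(b)] the batches are pairwise disjoint;
\item[(c)] the triggers other than the last have total weight less than $1$.
\end{enumerate}
\end{prop}

\begin{proof}
The test in line~\ref{line:test} fails for every trigger of the phase except the
first. This gives (c). It also shows that all triggers are old, and so their items
are due. The requests scanned in line~\ref{line:scan} are old as well. Once an
item is transmitted, it has no pending old request left, so for the rest of the
phase it neither supplies a trigger nor enters a batch.
\end{proof}

\begin{lemma}\label{lem:charge}
We have $\sum_p w(D_p)\le2\OPT$ and $P\le2\OPT$.
\end{lemma}

\begin{proof}
Suppose that item $i$ is due in phases $p_1<\dots<p_r$, as witnessed by old
requests $u_1,\dots,u_r$, and let $1\le h\le r-2$. To serve $u_{h+1}$, the
algorithm transmits $i$ at some time $t$ in phase $p_{h+1}$. The deadline of $u_h$
precedes that phase, so it precedes $t$. The request $u_{h+2}$ is pending in a
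later phase, so it arrives after $t$. Hence $u_1,u_3,u_5,\dots$ have disjoint
intervals, and the optimum transmits $i$ at least $r/2$ times. That is,
$rw_i\le2\OPT_i$. Summing over items gives $\sum_p w(D_p)\le2\sum_i\OPT_i$.

Phase $p$ begins for one of two reasons. If its first trigger arrived after
$s_{p-1}$, then the interval of that request lies in $(s_{p-1},s_p]$, and the
optimum makes a service there. This accounts for at most $\OPT_0$ phases.
Otherwise $p\ge2$ and the triggers of phase $p-1$ have total weight at least $1$,
so $w(D_{p-1})\ge1$ by Proposition~\ref{prop:basic}(a). Therefore
$P\le\OPT_0+\sum_p w(D_p)\le\OPT_0+2\sum_i\OPT_i\le2\OPT$.
\end{proof}

\subsection{Bounding the Length of a Phase}

\begin{lemma}\label{lem:count}
Phase $p$ has at most $4\bigl(1+\rho+w(D_p)\bigr)$ services.
\end{lemma}

\begin{proof}
Write $D=D_p$, and let the phase have triggers $q_1,\dots,q_k$ and batches
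$B_1,\dots,B_k$. Let $m$ be the integer with $4m<k\le4m+4$. It suffices to show
that $m\le\rho+w(D)$, so assume that $m>w(D)$. In particular $m\ge1$.

By Proposition~\ref{prop:basic}(c), the $2m$ triggers $q_{2m+1},\dots,q_{4m}$ have
total weight less than $1$. So we can choose a set $T$ of $m$ of them, each of
weight at most $1/m$.

Consider the $j$-th service, where $m<j\le2m$. Its cap satisfies
$1/m\le2/j<2/m$. Every request of $T$ is old and is still pending after this
service, so it was scanned in line~\ref{line:scan} and its item was not added.
Thus the batch had reached weight $1$ before the scan came to any request of $T$.
In other words, $w(B_j)\ge1$, and each item of $B_j$ has an old request whose
predicted deadline is earlier than those of all requests in $T$.

Let $S=B_{m+1}\cup\dots\cup B_{2m}$. The batches are disjoint, so $w(S)\ge m$, and
each item of $S$ has weight less than $2/m$. Therefore
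\begin{equation}\label{eq:count}
  n\ge|S|\ge\frac{m^2}{2}
  \qquad\text{and}\qquad
  |S\setminus D|\ge\frac m2\bigl(m-w(D)\bigr).
\end{equation}

Now take $i\in S\setminus D$ and $q\in T$. As shown above, $i$ has an old request
$q'$ with $\predd_{q'}<\predd_q$. Since $i$ is not due, $d_{q'}\ge s_{p+1}>d_q$.
Both requests are old, so both intervals contain $s_p$. Hence $i$ and $v_q$ are
inverted at time $s_p$. By Proposition~\ref{prop:basic}(a), the requests of $T$
lie on $m$ distinct items of $D$, so these pairs of items are all different, and
\begin{equation}\label{eq:inv}
  \eta\ \ge\ m\,|S\setminus D|\ \ge\ \frac{m^2}{2}\bigl(m-w(D)\bigr)
  \ \ge\ \frac12\bigl(m-w(D)\bigr)^3 .
\end{equation}
So $m-w(D)$ is at most $\sqrt{2n}$ by~\eqref{eq:count}, and at most
$(2\eta)^{1/3}$ by~\eqref{eq:inv}.
\end{proof}

\subsection{Final Bound}

\maintheorem*

\begin{proof}
Each service costs at most $4$. Applying Lemma~\ref{lem:count} and then
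Lemma~\ref{lem:charge},
\[
  \ALG\ \le\ 16(1+\rho)P+16\sum_{p}w(D_p)\ \le\ 32(\rho+2)\OPT. \qedhere
\]
\end{proof}

\section{Lower Bound}\label{sec:lb}

We use a form of the nonclairvoyant lower-bound construction
of~\cite{AGGP21,LUX23}, on which the lower bound of~\cite{DFU26} is also based.
The additional observation is that few of its inversions are present at any one
time.

\lbtheorem*

\begin{proof}
Let $k=\lfloor\min(H^{1/3},\sqrt n)\rfloor$. We request only $k^2$ of the items,
each of weight $1/k$. Fix any $R\ge k+1$. For $r=0,\dots,R-1$, round $r$ occupies
the time interval $[r,r+1)$ and begins with one new request on each of the $k^2$
items. The predicted deadlines are arbitrary distinct numbers larger than $R$. At
each of the times $r+\ell/(k+1)$, for $\ell=1,\dots,k$, if a request of round $r$
is still pending, we pick one such request and make that time its deadline. Call
these requests \emph{short}. The deadline of every other request equals its
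prediction. Since the algorithm is deterministic, this defines a fixed instance.

During each round, the algorithm either transmits all $k^2$ items or is forced to
make $k$ services. Thus $\ALG\ge kR$. An offline solution can serve the short
requests of each round at the start of that round, at cost at most $2$, and all
other requests at time $R$, at cost at most $1+k$. Thus $\OPT\le3R$, and the ratio
is at least $k/3$.

Two correctly predicted requests are never in the wrong order, so every inversion
involves a short request. The short requests whose intervals contain a given time
all belong to one round, and so lie on at most $k$ items. Hence
$\eta\le k\cdot k^2\le H$.
\end{proof}

\section{Conclusions and Future Work}

A shrinking weight cap, together with a rule that restarts it, lets one greedy
algorithm attain the optimal deterministic ratio
$\Theta(\min(\eta^{1/3},\sqrt n))$ for instantaneous item inversions. We have not
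tried to optimize the constant. If inverted pairs of items are instead counted
over the entire input, then Theorem~\ref{thm:main} still holds, but we do not know
whether an algorithm with unrestricted memory can achieve a smaller exponent. It
would also be interesting to see whether the cap helps with the extensions to
delay costs and to multi-level aggregation proposed in~\cite{DFU26}.

\end{document}
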